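\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{res}{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\Ef}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\df}{\mathrm d}
\newcommand{\prt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Regularity of experiments for L\'evy driven SDE's]{A necessary and sufficient condition for regularity of statistical experiments generated by L\'evy driven SDE's}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider discrete observations of the solution to $\df X_t=a_\theta(X_t)\df t+\df Z_t$, where $Z$ is an arbitrary L\'evy process in $\R^d$. The experiment is shown to be regular for all observation times and all drifts in a natural $C^2$-type class if and only if $Z$ satisfies the Hartman--Wintner condition and has a finite second moment. For drifts whose parameter derivative grows as $|x|^\gamma$, the required moment is of order $2\gamma$. The L\'evy measure may be singular or one-sided. For dissipative drifts, the LAN property follows under the same conditions on the noise.
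\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be the solution to the equation
\be\label{eq1}
\df X_t=a_\theta(X_t)\df t+\df Z_t,
\ee
where $Z$ is a L\'evy process in $\R^d$ and the unknown parameter $\theta$ belongs to an open set $\Theta\subset\R^m$. The process is observed at finitely many times. The classical efficiency bounds for estimators of $\theta$ require this experiment to be regular; that is, the square root of the likelihood has to be continuously differentiable in $L_2$. The purpose of this paper is to find all the noises $Z$ which guarantee this property.

The closest earlier result is due to Ivanenko and Kulik \cite{IK}. Using Malliavin calculus, they proved regularity for $d=m=1$ and a drift with three derivatives in $x$. Their L\'evy measure has a moment of order $2+\kappa$ and, near the origin, a positive $C^2$ density with controlled derivatives and more than logarithmic mass. With a moment of order greater than $4$ and a second derivative in $\theta$, they obtained the LAN property in \cite{IK2}. High frequency asymptotics for stable-like noises were studied in \cite{CG}, \cite{CGN}, again by Malliavin calculus.

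For more general noises the results known to us concern the transition density only. Equations with linear drift are treated in \cite{BK}, \cite{PZ}, \cite{Wang}, equations with a non-degenerate drift in \cite{Kulik}, and singular noises with weak scaling properties in \cite{KKR}. For the pure jump L\'evy process itself the answer is complete. By \cite{KS}, $Z_t$ has a density with an integrable gradient for all $t>0$ if and only if the characteristic exponent $\psi$ satisfies the condition of Hartman and Wintner \cite{HW},
\be\label{HW}
\re\psi(\xi)/\log|\xi|\to\infty,\qquad|\xi|\to\infty.
\ee

We prove that \eqref{HW}, together with one moment condition, is the exact criterion for regularity in the non-linear model \eqref{eq1}, for all $d$ and $m$. We also lower the smoothness of the drift to two derivatives, and show that this cannot be lowered further on the H\"older scale.

An arbitrary L\'evy measure does not allow one to perturb the jump amplitudes, so we argue differently from \cite{IK}. First, we estimate the transition operators in a Sobolev space whose order grows linearly in time. Such estimates are known for kinetic equations with logarithmic dissipation; see \cite{MUXY}. Interpolation then shows that the transition density $p$ is Lipschitz. Second, a truncation argument improves the bound $|\nabla p|\le C$ to $|\nabla p|\le Cp^\rho$ with $\rho$ close to $1$. This is a counterpart, for non-linear flows, of the theorem of Bobkov, Chistyakov and G\"otze \cite{BCG} that a convolution of three densities of bounded variation has finite Fisher information; see also \cite{Bob}. Both steps are made conditionally on the large jumps, with constants independent of these jumps. This gives the exact order of the moment.

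\section{Notation, assumptions, and main results}

\subsection{Notation and assumptions}
Let $\E e^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$, and let $\mu$ be the L\'evy measure of $Z$. A Gaussian component is allowed. Put
$$
\lambda=\liminf_{|\xi|\to\infty}\frac{\re\psi(\xi)}{\log|\xi|}\in[0,\infty],\qquad t_*=\frac{4d^2+2}{\lambda}.
$$
Thus \eqref{HW} means that $\lambda=\infty$, and in that case $t_*=0$. For $\beta\ge0$ we consider the condition

\smallskip
\noindent$\mathbf M_\beta$.\quad $\int_{|u|>1}|u|^\beta\mu(\df u)<\infty$.
\smallskip

\noindent It is void for $\beta=0$. For any $t>0$ it is equivalent to $\E|Z_t|^\beta<\infty$, and also to $\E\sup_{s\le t}|Z_s|^\beta<\infty$ \cite[Theorems 25.3 and 25.18]{Sato}.

We write $\la x\ra=(1+|x|^2)^{1/2}$. The operators $\nabla$ and $\dv$ act in the space variable. Fix $\gamma\ge0$. The assumption on the drift is as follows, with bounds locally uniform in $\theta$.

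\smallskip
\noindent\textbf{A.} (i) The functions $a$, $\nabla a$, $\nabla\dv a$ exist, are continuous in $(\theta,x)$, and
$$|\nabla a_\theta(x)|+|\nabla\dv a_\theta(x)|\le C.$$

(ii) The functions $\prt_\theta a$, $\prt_\theta\dv a$ exist, are continuous in $(\theta,x)$, and
$$|\prt_\theta a_\theta(x)|+|\prt_\theta\dv a_\theta(x)|\le C\la x\ra^\gamma.$$

The symbols $\P^\theta_x$, $\E^\theta_x$ refer to the solution of \eqref{eq1} with $X_0=x$. For $0=t_0<t_1<\dots<t_n$, denote by $\P^\theta_{x,\{t_k\}}$ the law of $(X_{t_1},\dots,X_{t_n})$, and consider the experiment
\be\label{exp}
\big(\R^{dn},\mathcal B(\R^{dn}),\P^\theta_{x,\{t_k\}},\theta\in\Theta\big).
\ee
Following \cite{IKh}, we call it \emph{regular} if these laws have densities $p^\theta$ with respect to a $\sigma$-finite measure, $\theta\mapsto p^\theta(\bx)$ is continuous for a.a. $\bx$, and the map $\theta\mapsto\sqrt{p^\theta}\in L_2$ is continuously differentiable. The Fisher information is then $I(\theta)=4\int\prt_\theta\sqrt{p^\theta}\,(\prt_\theta\sqrt{p^\theta})^\top$.

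\subsection{Main results: formulation}
We begin with the transition density. The functional $\Xi_t$ in the next theorem is defined by \eqref{Xi}. The constants are locally uniform in $(t,\theta)$ and do not depend on $x,y$.

\begin{thm}\label{t1}
Let $\lambda>0$, and let $N\ge2$ be an integer.

I. Assume \textbf{A}(i). For $t>t_*$ the process $X$ has a transition density $p^\theta_t(x,y)$, which is continuous in $(t,x,y,\theta)$ together with $\nabla_xp$ and $\nabla_yp$. If $t>Nt_*$ and $0\le\rho<1-1/N$, then
$$
p^\theta_t(x,y)\le C,\qquad|\nabla_xp^\theta_t(x,y)|+|\nabla_yp^\theta_t(x,y)|\le Cp^\theta_t(x,y)^\rho.
$$

II. Assume \textbf{A} and $\mathbf M_\gamma$. For $t>2t_*$ the derivative $\prt_\theta p^\theta_t(x,y)$ exists and is continuous in $(t,x,y,\theta)$. Put $g^\theta_t=\prt_\theta p^\theta_t/p^\theta_t$ where $p^\theta_t>0$, and $g^\theta_t=0$ elsewhere. Then
\be\label{g}
\prt_\theta p^\theta_t=g^\theta_tp^\theta_t,\qquad g^\theta_t(x,X_t)=\E^\theta_x[\Xi_t\,|\,X_t].
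\ee

III. Assume \textbf{A} and $\mathbf M_{\beta\gamma}$, where $1\le\beta<N$. Then for $t>Nt_*$
\be\label{gmom}
\E^\theta_x|g^\theta_t(x,X_t)|^\beta\le C\la x\ra^{\beta\gamma}.
\ee
\end{thm}

\begin{thm}\label{t2}
Let $\lambda>0$, and assume \textbf{A} and $\mathbf M_{2\gamma}$. If $t_k-t_{k-1}>3t_*$ for $k=1,\dots,n$, then for every $x$ the experiment \eqref{exp} is regular, and
$$
I(\theta)=\sum_{k=1}^n\E^\theta_x\,g_kg_k^\top,\qquad g_k=g^\theta_{t_k-t_{k-1}}(X_{t_{k-1}},X_{t_k}).
$$
\end{thm}

The conditions on the noise turn out to be necessary. In the next theorem, ``every drift'' means every $m$, $\Theta$ and $a$ satisfying \textbf{A} with the given $\gamma$.

\begin{thm}\label{t3}
Let $Z$ be any L\'evy process in $\R^d$, and let $\gamma\ge0$.

I. The experiment \eqref{exp} is regular for every drift, every initial point and all observation times if and only if \eqref{HW} and $\mathbf M_{2\gamma}$ hold.

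II. Let $t>0$. If the experiment with $x=0$, $n=2$, $t_1=t$, $t_2=2t$ is regular for every drift, then $\lambda t\ge1$ and $\mathbf M_{2\gamma}$ holds.
\end{thm}

For an increasing number of equidistant observations we obtain the LAN property.

\begin{res}\label{lan}
Let $\lambda>0$ and $h>3t_*$. Assume \textbf{A} and $\mathbf M_{2\gamma}$ with some $\gamma>0$, and let $\limsup_{|x|\to\infty}x\cdot a_{\theta_0}(x)/|x|^2<0$. Then for $\theta=\theta_0$ the process $X$ has a unique invariant probability measure $\pi$, and the matrix
$$
\Sigma=\int\E^{\theta_0}_y\,g^{\theta_0}_h(y,X_h)g^{\theta_0}_h(y,X_h)^\top\pi(\df y)
$$
is finite. For every $x\in\R^d$ and $v\in\R^m$, under $\P^{\theta_0}_x$,
$$
\sum_{k=1}^n\log\frac{p_h^{\theta_0+v/\sqrt n}}{p_h^{\theta_0}}(X_{(k-1)h},X_{kh})=v\cdot\Gamma_n-\frac12v\cdot\Sigma v+o_{\P}(1),
$$
where $\Gamma_n=n^{-1/2}\sum_{k\le n}g^{\theta_0}_h(X_{(k-1)h},X_{kh})\Rightarrow\mathcal N(0,\Sigma)$.
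\end{res}

\subsection{Main results: discussion}
Theorem \ref{t2} contains the regularity theorem of \cite{IK}. The drifts considered there satisfy \textbf{A} with $\gamma=1$. The L\'evy measure there has a density $\sigma>0$ on $0<|u|\le u_0$ with $|\sigma'(u)|\le C_0\sigma(u)/|u|$, and $\mu(|u|\ge\eps)/\log(1/\eps)\to\infty$ as $\eps\to0$. On each period of $\cos\xi u$ that lies in $2\pi/|\xi|\le|u|\le u_0$, the density varies by a factor of at most $2^{C_0}$. Hence for large $|\xi|$
\be\label{lower}
\re\psi(\xi)\ge2^{-C_0}\mu\big(2\pi/|\xi|\le|u|\le u_0/2\big),
\ee
which gives $\lambda=\infty$. In the same way Corollary \ref{lan} extends the LAN theorem of \cite{IK2}, with a second moment in place of a moment of order greater than $4$. What our method does not provide is an explicit weight: unlike the Malliavin weights of \cite{IK}, $\Xi_t$ is expressed through a conditional density.

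\begin{ex}
The measure $\mu=\sum_{k\ge1}k^2\delta_{2^{-k}}$ is purely atomic and one-sided. For $2^k\le|\xi|<2^{k+1}$ one has $\re\psi(\xi)\ge k^2(1-\cos1)$, so \eqref{HW} holds and all our results apply. Every non-degenerate $\alpha$-stable process, $\alpha<2$, also satisfies \eqref{HW}, whatever its spectral measure. For such a noise, regularity holds for every drift exactly when $\gamma<\alpha/2$.
\end{ex}

The Gamma and variance Gamma processes have $0<\lambda<\infty$. For such noises, under $\mathbf M_{2\gamma}$, Theorems \ref{t2} and \ref{t3} place the critical distance between observations in the interval $[1/\lambda,(12d^2+6)/\lambda]$. We do not determine its exact value. Note also that Theorem \ref{t3} is a statement about the whole class of drifts. A particular non-degenerate drift may have a smoothing effect of its own; see \cite{BK}, \cite{Kulik}.

The last example shows that the bound on $\nabla\dv a$ cannot be replaced by H\"older continuity of $\nabla a$, even for a noise admitted in \cite{IK}.

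\begin{ex}
Let $d=m=1$, and let $Z$ be the symmetric pure jump process with $\mu(\df u)=|u|^{-1}\log(1/|u|)1_{|u|\le1/2}\,\df u$. By \eqref{lower} and the bound $1-\cos v\le\min(2,v^2)$, we have $\psi(\xi)\asymp\log^2|\xi|$ as $|\xi|\to\infty$. Take a smooth function $\chi$ supported in $(-1/4,1/4)$ and equal to $1$ on $[-1/8,1/8]$. For $|\theta|<1$ put
$$
a_\theta(x)=\sum_{k\ge1}\chi(2^k\theta-1)\Big[\frac{\theta-2^{-k}}{k}+k^616^{-k}\sin(4^kx)\Big].
$$
The summands have disjoint supports in $\theta$. The derivatives $\prt_xa$, $\prt_\theta a$, $\prt^2_{x\theta}a$ are bounded and continuous, and $\prt_xa_\theta$ is H\"older continuous of every order less than $1$, uniformly in $\theta$.

Let $k$ be large, $\xi=4^k$, $\eps=k^64^{-k}$, and $\theta=2^{-k}+k\eta$ with $0\le\eta\le\psi(\xi)/\xi$. The drift then equals $\eta+\eps\xi^{-1}\sin\xi x$. By It\^o's formula, the functions $f_l(t)=\E^\theta_0e^{il\xi X_t}$ satisfy
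$$
f_l'=\big(il\xi\eta-\psi(l\xi)\big)f_l+\tfrac12l\eps(f_{l+1}-f_{l-1}),\qquad f_l(0)=1,\quad f_0\equiv1.
$$
Since $|f_l|\le1$, we get $|f_2(s)|\le e^{-s\psi(2\xi)}+2\eps/\psi(2\xi)$. Therefore, for fixed $t>0$ and some $c>0$,
$$
f_1(t)=-\frac{\eps}{2(\psi(\xi)-i\xi\eta)}+O\big(\eps^2+e^{-ck^2}\big).
$$
The values of $f_1(t)$ for $\eta=0$ and $\eta=\psi(\xi)/\xi$ differ by at least $ck^44^{-k}$. The corresponding parameters differ by at most $Ck^34^{-k}$. Thus the law of $X_t$ is not Lipschitz in $\theta$, in total variation, in any neighbourhood of $0$. Regularity implies the local Lipschitz property, so the experiment with $x=0$ is not regular for any observation times.
\end{ex}

\section{Smoothing properties of L\'evy driven flows}\label{s3}

Throughout this section $\lambda>0$ and \textbf{A}(i) holds. Write $Z=W+J$, where $J$ is the sum of the jumps of size greater than $1$. The processes $W$ and $J$ are independent, and $\sup_{s\le T}|W_s|$ has all moments for every $T$.

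Fix a time horizon $T$, a closed ball $\Theta_0\subset\Theta$ and a number $\tau>1/\lambda$, and put
$$\Delta=(2d^2+1)\tau.$$
The exponent $\psi_W$ of $W$ differs from $\psi$ by a bounded function, so there is $M$ such that
\be\label{psiW}
\re\psi_W(\xi)\ge\tau^{-1}\log\la\xi\ra-M,\qquad\xi\in\R^d.
\ee
We replace $J$ by a \emph{deterministic} right-continuous step function $j$ with $j_0=0$, and write $z=W+j$, $\|j\|=\sup_{s\le T}|j_s|$. The constants $C$ below do not depend on $j$, on $\theta\in\Theta_0$, on the times in $[0,T]$, or on the space variables. The norm in $L_u(\R^d)$ is denoted by $\|\cdot\|_u$.

\subsection{The flow and associated operators}
For $s\le t$ define $\Phi_{s,t}$ by
$$
\Phi_{s,t}(x)=x+\int_s^ta_\theta(\Phi_{s,r}(x))\,\df r+z_t-z_s.
$$
Subtracting $z$ turns this into an ordinary differential equation, so $\Phi_{s,t}$ is a $C^1$-diffeomorphism. Its inverse $\Psi_{s,t}$ and the Jacobian $\Ef_{s,t}=\det\nabla\Psi_{s,t}$ satisfy
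\begin{align*}
\Psi_{s,t}(y)&=y-\int_s^ta_\theta(\Psi_{r,t}(y))\,\df r-(z_t-z_s),\\
\Ef_{s,t}(y)&=\exp\Big\{-\int_s^t\dv a_\theta(\Psi_{r,t}(y))\,\df r\Big\}.
\end{align*}
By \textbf{A}(i) and Gronwall's lemma,
\be\label{flow}
\max\big(|\nabla\Phi_{s,t}|,|\nabla\Psi_{s,t}|,\Ef_{s,t},\Ef_{s,t}^{-1}\big)\le e^{C(t-s)},\qquad|\nabla\Ef_{s,t}|\le C(t-s).
\ee
The operators
$$
P_{s,t}f(x)=\E f(\Phi_{s,t}(x)),\qquad P^*_{s,t}f(y)=\E\,\Ef_{s,t}(y)f(\Psi_{s,t}(y))
$$
are adjoint with respect to Lebesgue measure. Since $z$ has independent increments, $P_{s,t}=P_{s,r}P_{r,t}$ and $P^*_{s,t}=P^*_{r,t}P^*_{s,r}$.

We write $Q_\delta$ for \emph{any} of the operators $P_{s,t}$, $P^*_{s,t}$ with $t-s=\delta$. Thus the adjoint of a $Q_\delta$ is a $Q_\delta$, and every $Q_{\delta+\delta'}$ is a product $Q_\delta Q_{\delta'}$. By \eqref{flow} and the chain rule, for $1\le u\le\infty$,
\be\label{chain}
\|Q_\delta f\|_u\le C\|f\|_u,\qquad|\nabla Q_\delta f|\le CQ_\delta(|\nabla f|+|f|)\quad\text{a.e.},
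\ee
where in the second bound $f$ belongs to the Sobolev space $W^{1,u}$.

\subsection{Sobolev bounds}
Let $H^\sigma$ be the Sobolev space with the norm $\|\la\xi\ra^\sigma\hat f\|_2$, normalized so that $\|f\|_{H^1}^2=\|f\|_2^2+\|\nabla f\|_2^2$.

\begin{lem}\label{l1}
One has $\|Q_\tau f\|_{H^1}\le C\|f\|_2$.
\end{lem}

\begin{proof}
Let $t-s=\tau$, $\delta=\tau/n$ and $s_k=s+k\delta$. Replace $z$ on $[s,t]$ by the step process $z^n$ that equals $z_{s_k}$ on $[s_k,s_{k+1})$, with $z^n_t=z_t$. The operator $P_{s,t}$ then becomes
$$P^{(n)}=AB_1AB_2\cdots AB_n.$$
Here $A$ is the composition with the time $\delta$ flow of the equation $x'=a_\theta(x)$, and $B_kf=\E f(\cdot+z_{s_k}-z_{s_{k-1}})$.

By \eqref{flow} with $z=0$, the norms of $A$ and $A^*$ in $H^0$ and in $H^1$ are at most $e^{C\delta}$. Complex interpolation of weighted $L_2$ spaces is exact, so the same bound holds in every $H^\sigma$, $0\le\sigma\le1$. By \eqref{psiW}, $B_k$ and $B_k^*$ are Fourier multipliers of modulus at most $e^{M\delta}\la\xi\ra^{-1/n}$. Hence they map $H^\sigma$ to $H^{\sigma+1/n}$ with norm at most $e^{M\delta}$. Consequently $P^{(n)}$ and its adjoint map $H^0$ to $H^1$ with norm at most $e^{(C+M)\tau}$.

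Almost surely $\int_s^t|z^n_r-z_r|\,\df r\to0$. By Gronwall's lemma, the maps $\Phi_{s,t},\Psi_{s,t},\Ef_{s,t}$ built from $z^n$ converge pointwise to those built from $z$. For $f\in C_c$ we thus have $P^{(n)}f\to P_{s,t}f$ and $(P^{(n)})^*f\to P^*_{s,t}f$, pointwise and boundedly. Weak lower semicontinuity of the $H^1$ norm gives the claim for $f\in C_c$. The general case follows by density and \eqref{chain}.
\end{proof}

\begin{lem}\label{l2}
If $\delta\ge\Delta$, then $\|Q_\delta f\|_\infty+\|\nabla Q_\delta f\|_\infty\le C\|f\|_1$.
\end{lem}

\begin{proof}
Put $D_vf=f(\cdot+v)-f$ and
$$
[f]_\sigma=\|f\|_{2d}+\sup_{0<|v|\le1}|v|^{-\sigma}\|D_vf\|_{2d},\qquad0\le\sigma\le1.
$$
The operator $D_vQ_\tau$ has norm at most $C|v|$ in $L_2$ by Lemma \ref{l1}, and at most $C$ in $L_\infty$. The Riesz--Thorin theorem and \eqref{chain} give, respectively,
$$
\|D_vQ_\tau f\|_{2d}\le C|v|^{1/d}\|f\|_{2d},\qquad\|D_vQ_\tau f\|_{2d}\le C|v|\,\|f\|_{W^{1,2d}}.
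$$
A mollification $f_\eps$ of $f$ at scale $\eps\le1$ satisfies $\|f-f_\eps\|_{2d}\le C\eps^\sigma[f]_\sigma$ and $\|f_\eps\|_{W^{1,2d}}\le C\eps^{\sigma-1}[f]_\sigma$. Apply the first of the two bounds to $f-f_\eps$ and the second to $f_\eps$, with $\eps=|v|^{1-1/d}$. This gives
$$
[Q_\tau f]_{\sigma'}\le C[f]_\sigma,\qquad1-\sigma'=(1-\sigma)(1-1/d).
$$
Start from $[f]_0\le3\|f\|_{2d}$. After $d$ steps we reach $\sigma=1-(1-1/d)^d>1/2$, and for such $\sigma$ the Sobolev embedding yields $\|\cdot\|_\infty\le C[\,\cdot\,]_\sigma$.

So $Q_{d\tau}$ maps $L_{2d}$ to $L_\infty$ and, by duality, $L_1$ to $L_{2d/(2d-1)}$. By interpolation it maps $L_u$ to $L_w$ whenever $1\le u\le w\le\infty$ and $1/u-1/w=1/(2d)$. Composing $d$ such operators, we see that $Q_{d^2\tau}$ maps $L_1$ to $L_2$, and $L_2$ to $L_\infty$. By \eqref{chain} it also maps $H^1$ to $W^{1,\infty}$. All these norms are at most $C$. It remains to write $Q_\delta=Q_{d^2\tau}Q_\tau Q_{d^2\tau}Q_{\delta-\Delta}$, which acts as
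$$
L_1\to L_1\to L_2\to H^1\to W^{1,\infty}.\qedhere
$$
\end{proof}

\subsection{The conditional density and its moment bounds}
In the rest of this section, \emph{continuous} means jointly continuous in the space variables, in $\theta$ and in the final time $t$, while $t$ varies in an interval on which $j$ is constant. The other time variables are kept fixed.

\begin{lem}\label{l3}
For $t-s\ge\Delta$, the operator $P_{s,t}$ has a continuous kernel $q_{s,t}(x,y)$, which is bounded by $C$ and is $C$-Lipschitz in $(x,y)$. For $s\le r\le t$,
\be\label{CK}
\begin{aligned}
q_{s,t}(\cdot,y)&=P_{s,r}\,q_{r,t}(\cdot,y)&&\text{if }t-r\ge\Delta,\\
q_{s,t}(x,\cdot)&=P^*_{r,t}\,q_{s,r}(x,\cdot)&&\text{if }r-s\ge\Delta.
\end{aligned}
\ee
For $t-s\ge2\Delta$, the gradients $\nabla_xq_{s,t}$ and $\nabla_yq_{s,t}$ exist and are continuous.
\end{lem}

\begin{proof}
A bounded operator from $L_1$ to $L_\infty$ has a kernel bounded by its norm. By Lemma \ref{l2} this applies to $P_{s,t}$, $\nabla P_{s,t}$ and $\nabla P^*_{s,t}$. The kernels of the last two operators are the distributional gradients of the kernel $q_{s,t}$ of the first one. Hence $q_{s,t}$ has a bounded Lipschitz version.

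Let $f\in C^1_c$, and let $Q$ be $P_{s,t}$ or $P^*_{s,t}$. Then $Qf$ and $\nabla Qf$ are continuous. This follows from the theorem on dependence of solutions to ODE's on the data, the a.s. continuity of $W$ at a fixed time, \eqref{flow}, and dominated convergence. In particular, $Qf$ is represented by the kernel at every point. The identities \eqref{CK} follow, because both sides are continuous in $(x,y)$ and define the same operator. Moreover, $q_{s,t}$ is uniformly Lipschitz in $y$ and its integrals against test functions in $y$ are continuous. Therefore $q_{s,t}$ is continuous.

The masses $\int q_{s,t}(x,y)\,\df y=1$ and $\int q_{s,t}(x,y)\,\df x=\E\,\Ef_{s,t}(y)$ are continuous. By Scheff\'e's lemma, $q_{s,t}(x,\cdot)$ and $q_{s,t}(\cdot,y)$ are continuous as $L_1$-valued functions. By Lemma \ref{l2} and the density of $C_c^1$ in $L_1$, for $\delta\ge\Delta$ the gradient $\nabla Q_\delta f$ exists and is continuous jointly with $f\in L_1$. The last statement now follows from \eqref{CK} with $r=s+\Delta$.
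\end{proof}

\begin{lem}\label{l4}
For $t-s\ge\Delta$, $0<\eps\le1$ and $k\ge0$,
$$
\int\la y\ra^kq_{s,t}(x,y)^\eps\,\df y\le C(\la x\ra+\|j\|)^k,\qquad\int q_{s,t}(x,y)^\eps\,\df x\le C.
$$
\end{lem}

\begin{proof}
Let $\bar x$ be the value that $\Phi_{s,t}(x)$ takes when $W$ is replaced by $0$. By Gronwall's lemma, $|\bar x|\le C(\la x\ra+\|j\|)$ and $|\Phi_{s,t}(x)-\bar x|\le C\sup_{r\le T}|W_r|$. Hence $\int\la y-\bar x\ra^lq_{s,t}(x,y)\,\df y\le C_l$ for every $l$. H\"older's inequality with large $l$ gives
$$\int\la y-\bar x\ra^kq_{s,t}(x,y)^\eps\,\df y\le C,$$
and the first bound follows. The second is proved in the same way, using $\Psi_{s,t}(y)$ and the boundedness of $\Ef_{s,t}$.
\end{proof}

\subsection{Differential properties of the conditional density}
The next proposition is the key step. It shows that the Lipschitz bound improves itself with time.

\begin{prop}\label{p1}
Let $N\ge2$, $t-s\ge N\Delta$ and $0\le\rho<1-1/N$. Then
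$$|\nabla_xq_{s,t}|+|\nabla_yq_{s,t}|\le Cq_{s,t}^\rho.$$
\end{prop}

\begin{proof}
Let $0\le\rho<1$. Consider a bounded Lipschitz function $f\ge0$ such that $|\nabla f|\le Cf^\rho$ a.e. and $\int f^\eps\le C_\eps$ for every $\eps\in(0,1]$. We claim that, for $Q=Q_\Delta$,
\be\label{step}
|\nabla Qf|\le C(Qf)^{\rho'}\qquad\text{whenever }0\le\rho'<\frac1{2-\rho}.
\ee
For $\ell>0$ write $f=f\wedge\ell+(f-\ell)_+$. By Lemma \ref{l2},
$$
|\nabla Q(f\wedge\ell)|\le C\|f\wedge\ell\|_1\le C\ell^{1-\eps}\int f^\eps\le C\ell^{1-\eps}.
$$
Since $f$ is bounded,
$$
|\nabla(f-\ell)_+|+(f-\ell)_+\le Cf^\rho1_{f>\ell}\le C\ell^{\rho-1}f\quad\text{a.e.}
$$
Applying \eqref{chain} to $(f-\ell)_+$ and adding the two parts, we obtain
$$
|\nabla Qf|\le C\big(\ell^{1-\eps}+\ell^{\rho-1}Qf\big).
$$
As $Qf\in C^1$ by the proof of Lemma \ref{l3}, this holds at every point and for every $\ell>0$. At a given point take $\ell=(Qf)^{1/(2-\rho-\eps)}$, or let $\ell\to0$ if $Qf=0$ there. We get the exponent $(1-\eps)/(2-\rho-\eps)$. Since $\eps$ is arbitrarily small and $Qf$ is bounded, \eqref{step} follows.

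Now use induction on $N$. By Lemma \ref{l3}, the required bound holds a.e. in the differentiated variable for $N=1$ and $\rho=0$. For the induction step use \eqref{CK} and Lemma \ref{l4}, and apply \eqref{step} to $f=q_{s+\Delta,t}(\cdot,y)$ and to $f=q_{s,t-\Delta}(x,\cdot)$. The map $\rho\mapsto1/(2-\rho)$ is continuous and sends $1-1/N$ to $1-1/(N+1)$, which completes the proof.
\end{proof}

\begin{prop}\label{p2}
Assume \textbf{A}. Let $N\ge2$, $t>2N\Delta$ and $0\le\rho<1-1/N$. Then $\prt_\theta q_{0,t}$ exists, is continuous, and
\be\label{dq}
|\prt_\theta q_{0,t}(x,y)|\le C(\la x\ra+\la y\ra+\|j\|)^\gamma\,q_{0,t}(x,y)^\rho.
\ee
For $1\le\beta<N$,
\be\label{dqmom}
\int_{\{y:\,q_{0,t}>0\}}\Big|\frac{\prt_\theta q_{0,t}(x,y)}{q_{0,t}(x,y)}\Big|^\beta q_{0,t}(x,y)\,\df y\le C(\la x\ra+\|j\|)^{\beta\gamma}.
\ee
\end{prop}

\begin{proof}
Fix $r$ with $r>N\Delta$ and $t-r>N\Delta$, and use different parameters on $[0,r]$ and on $[r,t]$:
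\begin{align*}
F(\theta,\theta')&=\int q^\theta_{0,r}(x,w)\,q^{\theta'}_{r,t}(w,y)\,\df w\\
&=\E\,q^{\theta'}_{r,t}\big(\Phi^\theta_{0,r}(x),y\big)=\E\,\Ef^{\theta'}_{r,t}(y)\,q^\theta_{0,r}\big(x,\Psi^{\theta'}_{r,t}(y)\big).
\end{align*}
By \eqref{CK}, $F(\theta,\theta)=q^\theta_{0,t}(x,y)$. Under \textbf{A}, the maps $\Phi,\Psi,\Ef$ are continuously differentiable in the parameter. Gronwall's lemma, applied to their equations and to the differentiated equations, gives
$$
|\prt_\theta\Phi_{0,r}(x)|+|\prt_\theta\Psi_{r,t}(y)|+|\prt_\theta\Ef_{r,t}(y)|\le CG,
$$
where $G=(\la x\ra+\la y\ra+\|j\|+\sup_{s\le T}|W_s|)^\gamma$ has all moments.

Differentiate the first expectation in $\theta$ and the second in $\theta'$. By Lemma \ref{l3} and dominated convergence, both partial derivatives of $F$ exist and are continuous. Consequently $\prt_\theta q_{0,t}$ exists, is continuous, and equals
\begin{multline*}
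\E\,\nabla_xq_{r,t}(\Phi_{0,r}(x),y)\cdot\prt_\theta\Phi_{0,r}(x)\\
+\E\Big[\Ef_{r,t}(y)\nabla_yq_{0,r}(x,\Psi_{r,t}(y))\cdot\prt_\theta\Psi_{r,t}(y)+q_{0,r}(x,\Psi_{r,t}(y))\,\prt_\theta\Ef_{r,t}(y)\Big].
\end{multline*}
By Proposition \ref{p1}, \eqref{flow} and the boundedness of $q$, the modulus of this expression is at most
$$
C\,\E\,G\,q_{r,t}(\Phi_{0,r}(x),y)^\rho+C\,\E\,G\,\big[\Ef_{r,t}(y)\,q_{0,r}(x,\Psi_{r,t}(y))\big]^\rho.
$$
By H\"older's inequality each term is at most $C(\E G^{1/(1-\rho)})^{1-\rho}q_{0,t}(x,y)^\rho$. This proves \eqref{dq}.

Since $\beta<N$, we can choose $\rho<1-1/N$ with $\eps:=1-\beta(1-\rho)>0$. The integrand in \eqref{dqmom} is then at most $C(\la x\ra+\la y\ra+\|j\|)^{\beta\gamma}q_{0,t}(x,y)^\eps$, and Lemma \ref{l4} applies.
\end{proof}

\section{Proof of Theorem \ref{t1}}

If $t>Nt_*$ with $N\ge1$, we can choose $\tau>1/\lambda$ so that $t>2N\Delta$. Take $T>t$ and apply Section \ref{s3} with $j=J$. Denote the resulting kernel $q_{0,t}$ by $q^J_t$. It is the conditional density of $X_t$ given $J$, and it is measurable in $J$ as a pointwise limit of its mollifications in $y$. Therefore
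\be\label{mix}
p^\theta_t(x,y)=\E\,q^J_t(x,y)
\ee
is a transition density of $X$. Almost surely, $J$ is constant near any given $t$. The continuity in \emph{statement I} thus follows from Lemma \ref{l3} by dominated convergence. The bounds follow from Lemma \ref{l3}, Proposition \ref{p1} and Jensen's inequality $\E(q^J_t)^\rho\le(p^\theta_t)^\rho$.

To prove \emph{statement II}, note that $\E\|J\|^\gamma<\infty$ by $\mathbf M_\gamma$. Hence \eqref{dq} allows us to differentiate \eqref{mix} under the expectation, and $\prt_\theta p^\theta_t=\E\,\prt_\theta q^J_t$ is continuous. The derivative of a non-negative function vanishes at its zeros. This gives the first identity in \eqref{g}, and shows that $\prt_\theta q^J_t=0$ wherever $q^J_t=0$. Put
\be\label{Xi}
\Xi_t=\frac{\prt_\theta q^J_t(x,X_t)}{q^J_t(x,X_t)};
\ee
the denominator is a.s. positive. With $U=(1+\|J\|)^\gamma$, estimate \eqref{dqmom} reads
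\be\label{Ximom}
\E^\theta_x\big[|\Xi_t|^\beta\,\big|\,J\big]\le C\big(\la x\ra^\gamma U\big)^\beta,\qquad t>Nt_*,\quad1\le\beta<N.
\ee
In particular $\Xi_t$ is integrable. For every bounded Borel function $f$,
$$
\E^\theta_xf(X_t)\Xi_t=\E\int f(y)\,\prt_\theta q^J_t(x,y)\,\df y=\int f(y)\,g^\theta_t(x,y)p^\theta_t(x,y)\,\df y,
$$
which is the second identity in \eqref{g}.

\emph{Statement III} follows from \eqref{g}, Jensen's inequality and \eqref{Ximom}. \qed

\section{Proof of Theorem \ref{t2}}

Under $\mathbf M_{2\gamma}$ the score need not have a moment of order greater than $2$. However, the conditional bound \eqref{Ximom} holds without any moment assumption, and it gives uniform integrability. Put $F_L(w)=w^2\min(1,\sqrt{w/L})$.

\begin{lem}\label{l5}
For $t>3t_*$ and $L>0$, locally uniformly in $\theta$,
$$
\E^\theta_x\big(|g^\theta_t(x,X_t)|-L\big)_+^2\le C\,\E F_L\big(\la x\ra^\gamma U\big).
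$$
\end{lem}

\begin{proof}
The function $(|\cdot|-L)_+^2$ is convex, so by \eqref{g} it is enough to estimate $\E^\theta_x(|\Xi_t|-L)^2_+$. We have $(|\Xi_t|-L)_+^2\le\min(|\Xi_t|^2,L^{-1/2}|\Xi_t|^{5/2})$. Condition on $J$, and apply \eqref{Ximom} with $N=3$ and $\beta=2$, $\beta=5/2$.
\end{proof}

We turn to the theorem, keeping $\theta$ in a closed ball $\Theta_0\subset\Theta$. For $\bx=(x_1,\dots,x_n)$ and $x_0=x$, put
$$
p^\theta(\bx)=\prod_{k=1}^np^\theta_{t_k-t_{k-1}}(x_{k-1},x_k),\qquad g^\theta(\bx)=\sum_{k=1}^ng^\theta_{t_k-t_{k-1}}(x_{k-1},x_k).
$$
By Theorem \ref{t1}, $p^\theta(\bx)$ is $C^1$ in $\theta$ for every $\bx$, and $\prt_\theta p^\theta=g^\theta p^\theta$.

By Gronwall's lemma and $\mathbf M_{2\gamma}$, all the variables $\la X_{t_k}\ra^\gamma$, $\theta\in\Theta_0$, are dominated by one square integrable variable $V$. Let $U'$ be a copy of $U$ independent of $V$. The Markov property, Lemma \ref{l5} and dominated convergence give
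\be\label{UI}
\sup_{\theta\in\Theta_0}\int\big(|g^\theta|-nL\big)_+^2p^\theta\,\df\bx\le C\,\E F_L(VU')\to0,\qquad L\to\infty.
\ee

Next we show that $\zeta^\theta=\frac12g^\theta\sqrt{p^\theta}$ is continuous in $L_2$. Let $\theta\to\theta_0$. Then $\sqrt{p^\theta}\to\sqrt{p^{\theta_0}}$ in $L_2$ by Scheff\'e's lemma, and $g^\theta\to g^{\theta_0}$ pointwise on $\{p^{\theta_0}>0\}$. Let $\Pi_L$ be the projection of $\R^m$ onto the centred ball of radius $nL$. Since $\Pi_L$ is bounded and continuous,
$$\Pi_L(g^\theta)\sqrt{p^\theta}\to\Pi_L(g^{\theta_0})\sqrt{p^{\theta_0}}\quad\text{in }L_2.$$
As $|g-\Pi_L(g)|=(|g|-nL)_+$, the truncation can be removed by \eqref{UI}.

If the segment $[\theta,\theta+v]$ lies in $\Theta_0$, then $\int_0^1|\zeta^{\theta+sv}(\bx)|\,\df s<\infty$ for a.a. $\bx$. Apply the Newton--Leibniz formula to $\sqrt{p^{\theta+sv}+\eps}$ and let $\eps\to0$. By dominated convergence,
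\be\label{NL}
\sqrt{p^{\theta+v}}-\sqrt{p^\theta}=\int_0^1v\cdot\zeta^{\theta+sv}\,\df s\quad\text{a.e.}
\ee
Thus $\sqrt{p^\theta}$ is continuously differentiable in $L_2$ with derivative $\zeta^\theta$, and the experiment is regular.

Finally, differentiating the identity $\|\sqrt{p^\theta}\|^2_2=1$ for one observation gives
\be\label{mart}
\E^\theta_xg^\theta_t(x,X_t)=0,\qquad x\in\R^d,\quad t>3t_*.
\ee
So the $g_k$ are square integrable martingale differences, and the formula for $I(\theta)$ follows. \qed

\section{Proof of Theorem \ref{t3}}

Sufficiency in statement I is Theorem \ref{t2} with $t_*=0$. Necessity follows from statement II, because $t$ may be taken arbitrarily small. It remains to prove statement II.

If the experiment is regular and $0\in\Theta$, then $\|\sqrt{p^\theta}-\sqrt{p^0}\|_2\le C|\theta|$ for small $\theta$. By the Cauchy inequality, every bounded statistic $S$ satisfies
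\be\label{hel}
|\E^\theta S-\E^0S|\le C|\theta|\Big[(\E^\theta|S|^2)^{1/2}+(\E^0|S|^2)^{1/2}\Big],
\ee
where $C$ does not depend on $S$.

The bound on $\lambda$ is a quantitative form of the argument in \cite{KS}. Take $a_\theta\equiv\theta\in\R^d$, $S=e^{i\xi\cdot X_t}$ and $\theta=\pi\xi/(t|\xi|^2)$. For large $|\xi|$, \eqref{hel} gives $e^{-t\re\psi(\xi)}\le C/|\xi|$. Hence $\lambda t\ge1$.

To obtain $\mathbf M_{2\gamma}$, put $w(x)=\la x\ra^\gamma$ and
$$
a_\theta(x)=\tanh(\theta w(x))\,e_1,\qquad|\theta|<1,
$$
where $e_1$ is the first basis vector. This drift satisfies \textbf{A}, because $|\nabla w|+|\nabla^2w|\le Cw$ and the derivatives of $\tanh$ decay exponentially. Let $\phi=w\wedge L$ and $Y=e_1\cdot(Z_{2t}-Z_t)$, and consider the statistic
$$
S=\phi(X_t)\big[\arctan\big(e_1\cdot(X_{2t}-X_t)\big)-\E\arctan Y\big].
$$
For $\theta=0$ we have $X=Z$, so $\E^0S=0$ and $\E^0S^2\le C\E\phi(Z_t)^2$. Since $Y$ is independent of $X^\theta_t$,
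$$
\E^\theta S=\E\,\phi(X^\theta_t)\Big[\arctan\Big(Y+\int_t^{2t}\tanh\big(\theta w(X^\theta_s)\big)\df s\Big)-\arctan Y\Big].
$$
For $\theta>0$ the expression under the expectation is non-negative. By Fatou's lemma,
$$
\liminf_{\theta\downarrow0}\frac{\E^\theta S}{\theta}\ge\E\,\frac{\phi(Z_t)}{1+Y^2}\int_t^{2t}w(Z_s)\,\df s\ge c\,\E\phi(Z_t)^2,
$$
with $c>0$ independent of $L$. For the last inequality, restrict to the event $\{\sup_{t\le s\le2t}|Z_s-Z_t|\le R\}$. It is independent of $Z_t$, has positive probability for large $R$, and on it $w(Z_s)\ge c_Rw(Z_t)$.

Since $\E^\theta S^2\to\E^0S^2$ as $\theta\to0$, comparison with \eqref{hel} shows that $\E\phi(Z_t)^2$ is bounded uniformly in $L$. Thus $\E\la Z_t\ra^{2\gamma}<\infty$, which is $\mathbf M_{2\gamma}$. \qed

\section{Proof of Corollary \ref{lan}}

We omit $\theta_0$ from the notation and denote the transition probabilities of $X$ by $P_t(x,\cdot)$. Harris' theorem will be used in the following form \cite[Theorem 1.5]{HMS}. Suppose that $V\ge0$ and $\E_xV(X_t)\le Ce^{-ct}V(x)+C$ for all $t,x$. Suppose also that, for some sufficiently large $t$ and for each level set of $V$, the total variation distance between $P_t(x,\cdot)$ and $P_t(y,\cdot)$ is bounded away from its maximal value for $x,y$ in this set. Then there is a unique invariant probability measure $\pi$, and $P_t(x,\cdot)\to\pi$ in total variation for every $x$.

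\emph{The Lyapunov condition.} The process $Y=X-Z$ satisfies $Y'=a(Y+Z)$. Dissipativity and the Lipschitz property give $Y\cdot Y'\le-c|Y|^2+C(1+|Z|^2)$. Hence
$$|X_t|\le e^{-ct}|x|+C\big(1+\sup_{s\le1}|Z_s|\big),\qquad t\le1.$$
Raising this to the power $2\gamma$ and iterating, we get the required bound for $V(x)=|x|^{2\gamma}$.

\emph{Non-singularity.} By Proposition \ref{p1}, Lemma \ref{l4} and \eqref{mix}, the map $x\mapsto P_h(x,\cdot)$ is globally Lipschitz in total variation. So there is $\eps>0$ such that $P_h(x',\cdot)$ and $P_h(y',\cdot)$ are not mutually singular when $|x'-y'|<3\eps$.

Let $\mathcal S$ be the additive semigroup generated by $\operatorname{supp}\mu\setminus\{0\}$ and the range of the Gaussian covariance matrix of $Z$. The group $\mathcal S-\mathcal S$ is dense. Otherwise some character $e^{i\xi\cdot u}$, $\xi\ne0$, would be trivial on $\mathcal S$, and then $\re\psi(k\xi)=0$ for all integers $k$, contrary to $\lambda>0$. Given $x,y$, choose $b,b'\in\mathcal S$ with $|x+b-y-b'|<\eps$.

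Write $b=u_1+\dots+u_l+b_0$, with $u_i\in\operatorname{supp}\mu\setminus\{0\}$ and $b_0$ in the range of the covariance. Fix a positive threshold smaller than all $|u_i|$. For small $\delta>0$, the following three independent events have positive probability:
\begin{itemize}
\item on $[0,\delta]$ there are exactly $l$ jumps above the threshold, and they are close to $u_1,\dots,u_l$;
\item the Gaussian part stays close to the path $s\mapsto sb_0/\delta$;
\item the remaining part of $Z$ stays close to $0$.
\end{itemize}
On their intersection $Z$ is bounded by a constant independent of $\delta$, so the contribution of the drift is $O(\delta)$. Thus $\P_x(|X_\delta-x-b|<\eps)>0$ for all small $\delta$, and the same holds for $y,b'$. It follows that $P_t(x,\cdot)$ and $P_t(y,\cdot)$ are not mutually singular for $t=h+\delta$, and hence for all $t\ge h+1$. By continuity and compactness, the second hypothesis of Harris' theorem holds.

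We conclude that $\pi$ exists. The Lyapunov bound gives $\int|x|^{2\gamma}\pi(\df x)<\infty$, so $\Sigma$ is finite by \eqref{gmom}. The stationary chain $(X_{kh})$ is ergodic. Convergence of Ces\`aro averages is a shift invariant event, and $P_{kh}(x,\cdot)\to\pi$ in total variation. Hence Birkhoff's theorem for integrable functions of $(X_{(k-1)h},X_{kh})$ holds under every $\P_x$. Together with \eqref{mart}, it verifies the conditions of the martingale central limit theorem, and $\Gamma_n\Rightarrow\mathcal N(0,\Sigma)$.

\emph{The expansion.} We follow Le Cam's argument; cf. \cite{IKh}, \cite{IK2}. Put
$$
\omega_\delta(x)=\sup_{0<|u|\le\delta}|u|^{-2}\int\Big(\sqrt{p_h^{\theta_0+u}}-\sqrt{p_h}-\tfrac12u\cdot g_h\sqrt{p_h}\Big)^2(x,y)\,\df y.
$$
By Theorem \ref{t2}, $\omega_\delta(x)\to0$ as $\delta\to0$. By \eqref{NL} and \eqref{gmom}, $\omega_\delta(x)\le C\la x\ra^{2\gamma}$ for small $\delta$. Therefore $\int\omega_\delta\,\df\pi\to0$, and Birkhoff's theorem gives
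\be\label{rem}
\frac1n\sum_{k\le n}\omega_{|v|/\sqrt n}(X_{(k-1)h})\to0\quad\text{a.s.}
\ee
Let $\alpha_k$ and $\eta_k$ be the values at $(X_{(k-1)h},X_{kh})$ of the functions
$$
\big(p_h^{\theta_0+v/\sqrt n}/p_h\big)^{1/2}-1\qquad\text{and}\qquad\frac{v\cdot g_h}{2\sqrt n}.
$$
Let $\E_{k-1}$ be the conditional expectation given the observations up to time $(k-1)h$. By \eqref{rem}, $\sum_k\E_{k-1}(\alpha_k-\eta_k)^2\to0$. Lenglart's inequality and \eqref{mart} then show that, in probability,
$$
\sum_k(\alpha_k-\eta_k)^2\to0,\qquad\sum_k(\alpha_k-\E_{k-1}\alpha_k-\eta_k)\to0.
$$
Birkhoff's theorem gives $\sum_k\eta_k^2\to\frac14v\cdot\Sigma v$ and $\max_k|\eta_k|\to0$, so the same relations hold for $\alpha_k$ in probability. By \eqref{rem} once more,
$$
\sum_k\E_{k-1}\alpha_k=-\frac12\sum_k\int\Big(\sqrt{p_h^{\theta_0+v/\sqrt n}}-\sqrt{p_h}\Big)^2(X_{(k-1)h},y)\,\df y\to-\frac18v\cdot\Sigma v.
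$$
The log-likelihood ratio therefore equals
$$
2\sum_k\log(1+\alpha_k)=2\sum_k\alpha_k-\sum_k\alpha_k^2+o_{\P}(1)=v\cdot\Gamma_n-\frac12v\cdot\Sigma v+o_{\P}(1).\qquad\qed
$$

\end{document}
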